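\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{Def}{Definition}
\newtheorem{The}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem{Rem}{Remark}
\newtheorem{Exa}{Example}

\newenvironment{proof}[1][Proof]
{\noindent{\it #1.}\ }{\ \(\Box\) \medskip}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rep}{{\rm r}_S}
\newcommand{\val}{{\rm val}_S}

\begin{document}
\title{Numeration systems on a polynomial language:\\
a short proof of Rigo's theorem on multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Listing the words of an infinite regular language \(L\) in order gives a
numeration system. Rigo proved that, when the complexity of \(L\) is
\(\Theta(n^l)\), multiplication by an integer \(\lambda\) can preserve
recognizability only if \(\lambda\) is an \((l+1)\)-th power. We give a
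short self-contained proof, made of an injective form of the pumping lemma
and a comparison of two upper limits. It also shows that any infinite
recognizable set with boundedly many representations of each length is a
counterexample for all the other multipliers at once.
\end{abstract}

\section{Introduction}

In the {\it numeration systems} \(S=(L,\Sigma,<)\) of Lecomte and Rigo
\cite{LR}, an integer \(n\) is written as the \((n+1)\)-th word
\(\rep(n)\) of an infinite regular language \(L\). A set \(X\) of integers
is {\it \(S\)-recognizable} when the language \(\rep(X)\) is regular.

\medskip
In an integer base, \(\lambda X\) is recognizable as soon as \(X\) is.
For which \(\lambda\) does this remain true in \(S\)? Lecomte and Rigo
showed, by means of Pell's equation, that for \(L=a^*b^*\) the multiplier
must be a square. Rigo \cite[Theorem 14]{Ri} then treated all polynomial
languages: if the complexity of \(L\) is \(\Theta(n^l)\), the multiplier
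must be an \((l+1)\)-th power. Charlier, Rigo and Steiner \cite{CRS} start
from this theorem to settle the case of \(a_1^*\cdots a_k^*\).

Rigo's proof is the only one we know of. It takes for \(X\) the values of
the first words of suitably spaced lengths, a set which is recognizable by
a theorem of Shallit \cite{Sh}. Estimates based on the structure of
polynomial languages \cite{Yu} show that the large elements of
\(\lambda X\) have representations of distinct lengths, and these lengths
must be ultimately periodic if \(\lambda X\) is recognizable. The
conclusion requires the convergence of \(v_L(n)/n^{l+1}\), where
\(v_L(n)\) counts the words of \(L\) of length at most \(n\). This
convergence, credited there to Lecomte, is obtained by studying the
complex roots of a linear recurrence.

\medskip
We keep Rigo's plan, which is to compare leading coefficients for a sparse
set and its multiple, and so to express \(\lambda\) as a power of a
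rational number. Two changes remove the need for all the tools just
listed. First, we count the words of \(\rep(\lambda X)\) instead of their
lengths. These lengths may then repeat, and any subset \(xy^*z\) of \(L\)
can serve as \(\rep(X)\). Second, we use the {\it upper} limit of
\(v_L(n)/n^{l+1}\). It behaves under a change of scale just as a limit
does, and it cancels at the end, so it only has to be positive and finite.

Our counting rests on an elementary relation, (\ref{count}) below, which
Charlier and Rampersad \cite{CR} used to find the order of growth of
recognizable sets. For a polynomial language they show that the \(i\)-th
element of an infinite recognizable set has order \(i^r\) with \(r\)
rational. This does not distinguish \(X\) from \(\lambda X\), so we have
to keep track of the constant factor.

\medskip
Section \ref{S3} contains the only argument about automata, and
Section \ref{S4} the proof of the theorem. Neither depends on any of the
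works cited above.

\section{Basic definitions and notations}

Let \((\Sigma,<)\) be a totally ordered finite alphabet. Words are ordered
first by their length \(|w|\), and words of equal length
lexicographically. For a language \(K\subseteq\Sigma^*\), put
\[\rho_K(n)=\#(K\cap\Sigma^n)\quad{\rm and}\quad
v_K(n)=\sum_{j=0}^n\rho_K(j).\]
The function \(\rho_K\) is the {\it complexity} of \(K\), and \(K\) is
{\it slender} if \(\rho_K\) is bounded.

As in \cite{Ri}, we say that \(\rho_K(n)\) is \(\Theta(n^l)\), with
\(l\in\N\), if it is \(O(n^l)\) and if, for some \(c>0\), the inequality
\(\rho_K(n)\ge c\,n^l\) holds for infinitely many \(n\). In particular,
\(\rho_K\) may vanish infinitely often.

\begin{Def}{\rm
A {\it numeration system} \(S=(L,\Sigma,<)\) is given by an infinite
regular language \(L\subseteq\Sigma^*\). We write \(\rep\) for the
increasing bijection from \(\N=\{0,1,2,\ldots\}\) onto \(L\), and \(\val\)
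for its inverse. A set \(X\subseteq\N\) is {\it \(S\)-recognizable} if
\(\rep(X)\) is regular.
}\end{Def}

The words of length at most \(n\) are the first \(v_L(n)\) words of \(L\).
Hence
\begin{equation}\label{length}
|\rep(x)|\le n\ \Leftrightarrow\ x<v_L(n).
\end{equation}

\section{Complexity of regular languages}\label{S3}

The first lemma is the textbook proof of the pumping lemma, together with
the remark that pumping the first loop can be undone. It may well be
folklore.

\begin{Lem}\label{pump}
Let \(K\) be accepted by a deterministic automaton with \(q\) states, and
let \(P=q!\). For all \(n\ge q\),
\begin{equation}\label{mono}
\rho_K(n)\le\rho_K(n+P)
\end{equation}
and
\begin{equation}\label{mean}
n\,\rho_K(n)\le v_K((P+1)\,n).
\end{equation}
\end{Lem}
\begin{proof}
Read a word \(w\in K\) of length \(n\) until a state is repeated for the
first time. This gives \(w=xyz\), where \(xy\) is the prefix read so far
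and \(y\) labels the loop just closed, \(1\le|y|\le q\). The word
\[w'=xy\,y^{P/|y|}\,z\]
belongs to \(K\) and has length \(n+P\). In reading \(w'\), the first
repetition again occurs at the end of \(xy\), and erasing the next \(P\)
letters gives back \(w\). So \(w\mapsto w'\) is injective, which proves
(\ref{mono}).

By (\ref{mono}), \(K\) has at least \(\rho_K(n)\) words of each of the
\(n\) lengths \(n,n+P,\ldots,n+(n-1)P\). This proves (\ref{mean}).
\end{proof}

Both parts of the next statement are known, through the structure theory
of polynomial and slender languages (see \cite[Lemma 17]{Ri} for the first
and \cite{PS,Sh} for the second). Here they come directly from
Lemma \ref{pump}.

\begin{Cor}\label{growth}
Let \(K\) be an infinite regular language.
\begin{itemize}
\item[i)] If \(\rho_K(n)\) is \(\Theta(n^l)\), then
\(0<\limsup v_K(n)/n^{l+1}<\infty\).
\item[ii)] If \(v_K(n)\) is \(O(n)\), then \(v_K(n)/n\) tends to a
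positive rational number.
\end{itemize}
\end{Cor}
\begin{proof}
i) Summing the upper bound on \(\rho_K\) shows that \(v_K(n)\) is
\(O(n^{l+1})\). By (\ref{mean}), \(v_K((P+1)\,n)\ge c\,n^{l+1}\) for
infinitely many \(n\), so the upper limit is at least \(c/(P+1)^{l+1}\).

ii) By (\ref{mean}), the integers \(\rho_K(n)\) are bounded. By
(\ref{mono}), they are then ultimately constant on each residue class
modulo \(P\). The sum \(h\) of these \(P\) constants is a positive integer
because \(K\) is infinite, and \(v_K(n)/n\to h/P\).
\end{proof}

\section{Multiplication and polynomial languages}\label{S4}

The first assertion below is Rigo's theorem. The second describes a whole
class of suitable sets \(X\), independent of \(\lambda\).

\begin{The}\label{main}
Let \(S=(L,\Sigma,<)\) be a numeration system such that \(\rho_L(n)\) is
\(\Theta(n^l)\), and let \(\lambda\in\N\setminus\{n^{l+1}:n\in\N\}\). Then
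there is an \(S\)-recognizable set \(X\) such that \(\lambda X\) is not
\(S\)-recognizable. In fact, every infinite set \(X\) for which
\(\rep(X)\) is regular and slender has this property.
\end{The}

Throughout the proof, we set
\[d=l+1\quad{\rm and}\quad A=\limsup_{n\to\infty}\frac{v_L(n)}{n^d}.\]
By Corollary \ref{growth} i), \(0<A<\infty\). The following lemma relates
the size of the elements of a set to its mean number of representations
per length.

\begin{Lem}\label{scale}
Let \(X=\{x_1<x_2<\cdots\}\subseteq\N\) and \(K=\rep(X)\). If
\(v_K(n)/n\to\delta>0\), then
\[\limsup_{i\to\infty}\frac{x_i}{i^d}=\frac{A}{\delta^d}.\]
\end{Lem}
\begin{proof}
Call \(B\) the left-hand side. By (\ref{length}), \(v_K(n)\) is the number
of elements of \(X\) less than \(v_L(n)\), that is,
\begin{equation}\label{count}
x_i<v_L(n)\ \Leftrightarrow\ i\le v_K(n).
\end{equation}

Given a large \(i\), choose \(n\) with \(v_K(n-1)<i\le v_K(n)\). Then
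\(x_i<v_L(n)\). As \(i\to\infty\), we have \(n\to\infty\) and
\(i/n\to\delta\). Dividing by \(i^d\) gives \(B\le A/\delta^d\).

Given \(n\), choose \(i=v_K(n)+1\). Then \(v_L(n)\le x_i\). As
\(n\to\infty\), we again have \(i/n\to\delta\). Dividing by \(n^d\) gives
\(A\le B\,\delta^d\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the pumping lemma, \(L\) contains a language \(xy^*z\) with \(y\)
nonempty, and this language is infinite, regular and slender. So it is
enough to prove the second assertion.

Let \(X=\{x_1<x_2<\cdots\}\) be such that \(K=\rep(X)\) is regular and
slender, and suppose that \(K'=\rep(\lambda X)\) is regular too. Since
\(\lambda\neq0\), the \(i\)-th element of \(\lambda X\) is
\(\lambda x_i\), and its representation is at least as long as that of
\(x_i\). Thus \(v_{K'}(n)\le v_K(n)=O(n)\). By
Corollary \ref{growth} ii), \(v_K(n)/n\) and \(v_{K'}(n)/n\) tend to
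positive rational numbers \(\delta\) and \(\delta'\). Applying
Lemma \ref{scale} to \(\lambda X\) and to \(X\), we get
\[\frac{A}{(\delta')^d}=\limsup_{i\to\infty}\frac{\lambda x_i}{i^d}
=\lambda\,\frac{A}{\delta^d}.\]
As \(0<A<\infty\), it follows that \(\lambda=(\delta/\delta')^d\). A
rational number whose \(d\)-th power is an integer is itself an integer.
Hence \(\lambda\in\{n^{l+1}:n\in\N\}\), a contradiction.
\end{proof}

\begin{Exa}{\rm
For \(S=(a^*b^*,\{a,b\},a<b)\), we have \(v_L(n)=(n+1)(n+2)/2\), so
\(d=2\) and \(A=1/2\). The set \(X=\val(a^*)\), already used in \cite{LR},
consists of the triangular numbers, and \(\delta=1\). For \(\lambda\ge1\),
the number of elements of \(\lambda X\) less than \(v_L(n)\) is asymptotic
to \(n/\sqrt{\lambda}\). By Corollary \ref{growth} ii), \(\lambda X\) can
be \(S\)-recognizable only if \(\sqrt{\lambda}\) is rational.
}\end{Exa}

\begin{Rem}{\rm
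Slenderness cannot be dropped from the second assertion of
Theorem \ref{main}, since \(\N\) and \(\lambda\N\) are recognizable in
every numeration system \cite{LR}. Also, being an \((l+1)\)-th power is
not a sufficient condition on \(\lambda\). For \(L=a_1^*\cdots a_k^*\)
with \(a_1<\cdots<a_k\) and \(k\ge3\), no multiplier \(\lambda\ge2\)
preserves recognizability \cite{CRS}.
}\end{Rem}

\end{document}
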